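\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\OpN}[1]{|#1|_{\operatorname{op}}}
\newcommand{\ch}{\operatorname{ch}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\allowdisplaybreaks[1]

\title[The Strong Matrix Weighted Maximal Operator]{The Strong Matrix Weighted Maximal Operator\\ by Scalar Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

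\begin{document}

\begin{abstract}
We give a short proof of Vuorinen's theorem that the strong Christ--Goldberg maximal operator is bounded, with the same dependence on the weight. The operator is dominated pointwise by a composition of two one-parameter operators acting on scalar functions. No set-valued functions, reducing operators or reverse H\"older inequalities are used, even for the one-parameter estimate, which we also prove.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is a maximal inequality with \emph{matrix weights}, that is, with measurable functions $W$ on $\R^n$ whose values are almost everywhere symmetric positive definite real $d\times d$ matrices. For $f\colon\R^n\to\R^d$, Christ and Goldberg \cite{CG,Goldberg} defined
$$
M_Wf(x):=\sup_{Q\owns x}\fint_Q|W(x)W(y)^{-1}f(y)|\ud y,
$$
where $Q$ runs over the axis-parallel cubes. This operator is bounded on $L^p$ when $W$ belongs to the matrix class $\calA_p$. We normalise weights as in \cite{BC,Vuorinen}; the definitions are in Section \ref{sec:background}.

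Now split $\R^n=\R^{n_1}\times\R^{n_2}$, and let $\calR$ be the family of products $Q_1\times Q_2$ of cubes $Q_i\subset\R^{n_i}$. Averaging over $R\in\calR$ in place of $Q$ gives the \emph{strong Christ--Goldberg maximal operator} $M_W^s$. Our aim is a simpler proof of the following result of Vuorinen \cite{Vuorinen}.

\begin{thm}\label{thm:main}
If $1<p<\infty$ and $W\in\calA_p(\R^{n_1}\times\R^{n_2})$, then
$$
\|M_W^sf\|_{L^p(\R^n)}\le C(n,p)\,d^2\,[W]_{\calA_p(\R^{n_1}\times\R^{n_2})}^{2p'}\|f\|_{L^p(\R^n;\R^d)}.
$$
If $W\in\calA_\infty(\R^{n_1}\times\R^{n_2})$, then
$$
\|M_W^sf\|_{L^\infty(\R^n)}\le[W]_{\calA_\infty(\R^{n_1}\times\R^{n_2})}\|f\|_{L^\infty(\R^n;\R^d)}.
$$
\end{thm}

The exponent $2p'$ is the one in \cite{Vuorinen}, and we do not claim that it is optimal. For scalar weights on $\R\times\R$, Ombrosi and Rey \cite{OR} have lowered it, while Lerner \cite{Lerner} has shown that the one-parameter exponent $p'$ fails for $p=2$.

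When $d=1$ the theorem is proved by applying the one-parameter estimate once in each variable. For $d\ge2$ there is an apparent obstacle: $M_W$ takes vectors to scalars, so it cannot be composed with itself. Earlier arguments get around this with a maximal function that retains directional information. Vuorinen iterates the convex set-valued maximal operator of Bownik and Cruz-Uribe \cite{BC}. This involves Aumann integrals, measurable selections, and comparisons between that operator and the Christ--Goldberg operator in both directions. Extensions to more general rectangles and averages, within the same convex set-valued framework, are due to Cruz-Uribe and \c{S}irin \cite[Theorem 1.14]{CS} and Waters \cite[Section 4]{Waters}. Bu, Chen, Hyt\"onen, Yang and Yuan \cite[Section 4]{BCHYY} follow Vuorinen's scheme with a maximal function whose values are reducing operators.

Our observation is that the directions can be discarded at the outset. The scalar kernel
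$$
\rho(x,y):=\OpN{W(x)W(y)^{-1}}
$$
is submultiplicative, because $W(x)W(y)^{-1}=W(x)W(z)^{-1}\cdot W(z)W(y)^{-1}$:
\begin{equation}\label{eq:submult}
\rho(x,y)\le\rho(x,z)\rho(z,y).
\end{equation}
Take for $z$ the corner point $(y_1,x_2)$. Then each factor on the right compares two points that differ in only one variable. Averaging in $y$ gives
$$
M_W^sf\le N_W^1N_W^2|f|,
$$
where $N_W^i$ is the maximal operator with kernel $\rho$ in the $i$th variable (Lemma \ref{lem:domination}). These operators take scalars to scalars, and their $L^p$ bounds are equivalent to those of $M_W$. The passage from one parameter to two is therefore the same as for $d=1$.

What remains are two standard facts, on which \cite{Vuorinen} also relies: the one-parameter estimate (Theorem \ref{thm:one}) and the $\calA_p$ property of the slices of $W$ (Lemma \ref{lem:slices}). A reader who grants them needs only the half page at the start of Section \ref{sec:main}. We include elementary proofs of both, so that the only outside results used are basic measure theory and the covering of cubes by finitely many dyadic lattices.

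\section{Definitions and Background}\label{sec:background}

Lebesgue measure is denoted by $m$, and $\fint_E=m(E)^{-1}\int_E$. We write $|\cdot|$ for the Euclidean norm, $\OpN{\cdot}$ for the operator norm and $p'$ for the conjugate exponent of $p$. After a change on a null set, we may assume that $W$ and $f$ are Borel and that $W(x)$ is symmetric and positive definite for every $x$.

\subsection{Matrix weights}
For $1<p<\infty$ the class $\calA_p(\R^n)$, in the form given by Roudenko \cite{Roudenko}, is defined by the finiteness of
$$
[W]_{\calA_p(\R^n)}:=\sup_Q\Big(\fint_Q\Big(\fint_Q\rho(x,y)^{p'}\ud y\Big)^{p/p'}\ud x\Big)^{1/p}.
$$
For $p=\infty$ one uses, as in \cite{BC},
$$
[W]_{\calA_\infty(\R^n)}:=\sup_Q\esssup_{x\in Q}\fint_Q\rho(x,y)\ud y.
$$
The same formulas with $R\in\calR$ in place of $Q$ define $[W]_{\calA_p(\R^{n_1}\times\R^{n_2})}$ and the bi-parameter classes.

\subsection{Maximal functions with a scalar kernel}
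For a Borel function $g\colon\R^n\to[0,\infty]$ put
$$
N_Wg(x):=\sup_{Q\owns x}\fint_Q\rho(x,y)g(y)\ud y,\qquad
N_W^sg(x):=\sup_{\substack{R\in\calR\\R\owns x}}\fint_R\rho(x,y)g(y)\ud y.
$$
Clearly $M_Wf\le N_W|f|$ and $M_W^sf\le N_W^s|f|$. On $\R^{n_1}\times\R^{n_2}$ we also let $N_W$ act in one variable at a time, with the corresponding slice of $W$ as the weight:
$$
N_W^1g(x):=N_{W(\cdot,x_2)}\big(g(\cdot,x_2)\big)(x_1),\qquad
N_W^2g(x):=N_{W(x_1,\cdot)}\big(g(x_1,\cdot)\big)(x_2).
$$
Every cube lies in cubes with rational vertices whose measure is arbitrarily close to its own. Hence all these suprema may be restricted to cubes and rectangles with rational vertices. In particular, they define Borel functions.

\begin{thm}\label{thm:one}
If $1<p<\infty$, $W\in\calA_p(\R^n)$ and $g\ge0$, then
$$
\|N_Wg\|_{L^p(\R^n)}\le C(n,p)\,d\,[W]_{\calA_p(\R^n)}^{p'}\|g\|_{L^p(\R^n)}.
$$
\end{thm}

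Up to the dependence on $d$, this restates the bound $\|M_W\|_{L^p\to L^p}\le C(n,d,p)[W]_{\calA_p(\R^n)}^{p'}$ of Isralowitz and Moen \cite[Theorem 1.3]{IM}. Indeed, if $e_1,\dots,e_d$ is the standard basis, then $\OpN{A}\le\sum_i|Ae_i|$, and so $N_Wg\le\sum_iM_W(ge_i)$. A direct proof is given in Section \ref{sec:one}.

\subsection{Slices of bi-parameter weights}
The next lemma is \cite[Lemma 3.6]{DKPS}, there with a constant depending on $n,d,p$. The usual scalar argument by differentiation gives it with constant $1$.

\begin{lem}\label{lem:slices}
If $1<p<\infty$ and $W\in\calA_p(\R^{n_1}\times\R^{n_2})$, then
$$
[W(x_1,\cdot)]_{\calA_p(\R^{n_2})}\le[W]_{\calA_p(\R^{n_1}\times\R^{n_2})}\quad\text{for almost every }x_1,
$$
and likewise with the two variables interchanged.
\end{lem}

\begin{proof}
For $R\in\calR$, H\"older's inequality gives $\int_R\int_R\rho<\infty$, so $\rho(x,\cdot)$ and $\rho(\cdot,y)$ are integrable over $R$ for some $x,y$. Since $\OpN{W^{-1}}\le\OpN{W(x)^{-1}}\rho(x,\cdot)$ and $\OpN{W}\le\rho(\cdot,y)\OpN{W(y)}$, both $W$ and $W^{-1}$ are locally integrable.

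Let $I_k\subset\R^{n_1}$ be the cube with centre $x_1$ and side length $1/k$, and set
$$
U_k:=\fint_{I_k}W(s,\cdot)\ud s,\qquad V_k:=\fint_{I_k}W(t,\cdot)^{-1}\ud t.
$$
By the theorems of Lebesgue and Fubini, for almost every $x_1$ we have $U_k\to W(x_1,\cdot)$ and $V_k\to W(x_1,\cdot)^{-1}$ almost everywhere in $\R^{n_2}$. Fix such an $x_1$ and a cube $Q\subset\R^{n_2}$. Minkowski's inequality in $s$ and Jensen's inequality in $t$ give
$$
\Big(\fint_Q\OpN{U_k(x_2)V_k(y_2)}^{p'}\ud y_2\Big)^{1/p'}
\le\fint_{I_k}\Big(\fint_{I_k\times Q}\rho((s,x_2),y)^{p'}\ud y\Big)^{1/p'}\ud s.
$$
Raise this to the power $p$, apply Jensen's inequality in $s$, and average over $x_2\in Q$. Since $I_k\times Q\in\calR$, we get
$$
\fint_Q\Big(\fint_Q\OpN{U_k(x_2)V_k(y_2)}^{p'}\ud y_2\Big)^{p/p'}\ud x_2\le[W]_{\calA_p(\R^{n_1}\times\R^{n_2})}^p.
$$
Let $k\to\infty$ and use Fatou's lemma in both integrals.
\end{proof}

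\section{Main Theorems}\label{sec:main}

The following lemma holds for every matrix weight and at every point.

\begin{lem}\label{lem:domination}
For every Borel function $g\ge0$ we have $N_W^sg\le N_W^1N_W^2g$.
\end{lem}

\begin{proof}
Let $x\in R=Q_1\times Q_2$. By \eqref{eq:submult} with $z=(y_1,x_2)$ and Tonelli's theorem,
\begin{align*}
\fint_R\rho(x,y)g(y)\ud y
&\le\fint_{Q_1}\rho(x,(y_1,x_2))\fint_{Q_2}\rho((y_1,x_2),(y_1,y_2))\,g(y_1,y_2)\ud y_2\ud y_1\\
&\le\fint_{Q_1}\rho(x,(y_1,x_2))\,N_W^2g(y_1,x_2)\ud y_1\\
&\le N_W^1N_W^2g(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $[W]=[W]_{\calA_p(\R^{n_1}\times\R^{n_2})}$ and $g=|f|$. As $M_W^sf\le N_W^sg$, it suffices to estimate $N_W^sg$.

Let $p<\infty$. By Lemma \ref{lem:slices}, Theorem \ref{thm:one} applies on almost every slice. Integrating in the remaining variable, we see that $N_W^1$ and $N_W^2$ are bounded on $L^p(\R^n)$ with norm at most $C(n,p)\,d\,[W]^{p'}$. Lemma \ref{lem:domination} now gives
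$$
\|N_W^sg\|_{L^p}\le\|N_W^1N_W^2g\|_{L^p}\le C(n,p)\,d^2\,[W]^{2p'}\|g\|_{L^p}.
$$

For $p=\infty$ we argue from the definition, as in \cite{Vuorinen}. For each $R\in\calR$ and almost every $x\in R$ we have $\fint_R\rho(x,y)g(y)\ud y\le[W]\|g\|_{L^\infty}$. Only countably many $R$ are needed, so $N_W^sg\le[W]\|g\|_{L^\infty}$ almost everywhere.
\end{proof}

\begin{rem}
The bi-parameter extrapolation theorem of \cite{Vuorinen} rests on a bound for the convex set-valued operator $M_\calK^s$, and this bound also follows. By definition, $M_\calK^sF(x)$ is the closed convex hull of the averages $\fint_Rf$, where $x\in R\in\calR$ and $f$ is a measurable selection of $F$. Write $|K|=\sup_{v\in K}|v|$ for $K\subset\R^d$. Each such average satisfies
$$
\Big|W(x)\fint_Rf\Big|\le\fint_R\rho(x,y)|W(y)F(y)|\ud y.
$$
Since balls are closed and convex, $|WM_\calK^sF|\le N_W^s(|WF|)$, and we have just estimated $N_W^s$.
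\end{rem}

\begin{rem}
On $\R^{n_1}\times\dots\times\R^{n_k}$ the same proof gives the constant $C(n,p)\,d^k\,[W]^{kp'}$ for $1<p<\infty$, where $[W]$ is now taken over products of $k$ cubes. Passing from $x$ to $y$ one variable at a time in \eqref{eq:submult} yields $N_W^s\le N_W^1\cdots N_W^k$, and Lemma \ref{lem:slices} applies to each splitting $\R^{n-n_i}\times\R^{n_i}$.
\end{rem}

\subsection{The one-parameter estimate}\label{sec:one}
The stopping time below is that of Lerner, Li, Ombrosi and Rivera-R\'ios \cite[Section 3]{LLOR}, who follow Isralowitz, Pott and Rivera-R\'ios \cite{IPR}. We use Auerbach's classical choice of a basis in place of their reducing operator. In \cite{LLOR} the resulting sum is estimated by the sharp reverse H\"older inequality and the scalar maximal theorem. Step 3 replaces both by an absorption argument, in the spirit of the classical proofs of Hardy's inequality.

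\begin{proof}[Proof of Theorem \ref{thm:one}]
Write $[W]=[W]_{\calA_p(\R^n)}$ and let $0\le g\in L^p$. There are $3^n$ dyadic lattices such that every cube $Q$ is contained in a cube of measure at most $C(n)m(Q)$ from one of them \cite{LN}. By this and monotone convergence, it suffices to bound
$$
N_\calQ g(x):=\max_{P\in\calQ}1_P(x)\fint_P\rho(x,y)g(y)\ud y
$$
uniformly over finite subsets $\calQ$ of a dyadic lattice.

For a cube $Q$ put $a_Q(x):=\|\rho(x,\cdot)\|_{L^{p'}(Q)}$. The $\calA_p$ condition reads
\begin{equation}\label{eq:Ap}
\|a_Q\|_{L^p(Q)}\le[W]\,m(Q).
\end{equation}
For $\xi\in\R^d$ put $u_\xi(y):=|W(y)^{-1}\xi|$. Taking transposes shows that $\rho(x,y)=\OpN{W(y)^{-1}W(x)}$, and therefore
\begin{equation}\label{eq:u}
\rho(x,y)=\sup_{|\xi|=1}u_{W(x)\xi}(y),\qquad u_\xi(y)\le u_\xi(z)\rho(z,y).
\end{equation}
By the last inequality and \eqref{eq:Ap}, $\|\xi\|_Q:=\|u_\xi\|_{L^{p'}(Q)}$ is finite, so it is a norm on $\R^d$. Define
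$$
b_Q:=\sup_{\|\xi\|_Q=1}\int_Qu_\xi g\le\|g\|_{L^p(Q)}.
$$

\smallskip
\emph{Step 1: separating the variables.}
Choose $\xi_1,\dots,\xi_d$ with $\|\xi_i\|_Q=1$ so as to maximise $|\det(\xi_1,\dots,\xi_d)|$. By Cramer's rule, every $\xi$ equals $\sum_ic_i\xi_i$ with $|c_i|\le\|\xi\|_Q$. Hence $u_\xi\le\|\xi\|_Q\,v_Q$, where $v_Q:=\sum_iu_{\xi_i}$. The identity in \eqref{eq:u} shows that $\|W(x)\xi\|_Q\le a_Q(x)$ for $|\xi|=1$. Using that identity once more, and the definition of $b_Q$, we obtain
\begin{equation}\label{eq:sep}
\rho(x,y)\le a_Q(x)v_Q(y),\qquad\int_Qv_Qg\le d\,b_Q.
\end{equation}

\smallskip
\emph{Step 2: stopping cubes.}
For $Q\in\calQ$ let $\ch(Q)$ consist of the maximal cubes $P\in\calQ$ such that $P\subset Q$ and $\fint_Pv_Qg>2\fint_Qv_Qg$. These \emph{children} are disjoint and have total measure at most $m(Q)/2$. Thus $E_Q:=Q\setminus\bigcup_{P\in\ch(Q)}P$ satisfies $m(E_Q)\ge m(Q)/2$. Let $\calS$ consist of the maximal cubes of $\calQ$, their children, the children of these, and so on. The sets $E_Q$, $Q\in\calS$, are disjoint, and each cube is a child of at most one cube of $\calS$.

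Given $P\in\calQ$, let $Q$ be the smallest cube of $\calS$ containing it. Then $P$ lies in no child of $Q$, so \eqref{eq:sep} gives
$$
\fint_P\rho(x,y)g(y)\ud y\le2a_Q(x)\fint_Qv_Qg\le2d\,\frac{a_Q(x)}{m(Q)}\,b_Q.
$$
Together with \eqref{eq:Ap}, this yields
\begin{equation}\label{eq:sparse}
\int(N_\calQ g)^p\le(2d)^p\sum_{Q\in\calS}\frac{b_Q^p}{m(Q)^p}\int_Qa_Q^p\le(2d[W])^p\sum_{Q\in\calS}b_Q^p.
\end{equation}

\smallskip
\emph{Step 3: absorption.}
Let $Q\in\calS$ and $\|\xi\|_Q=1$, and set $t:=\int_{E_Q}u_\xi^{p'}$. Then $\sum_{P\in\ch(Q)}\|\xi\|_P^{p'}=1-t$. Taking the $L^{p'}(Q)$ norm in $y$ of the inequality in \eqref{eq:u} gives $1\le u_\xi(z)a_Q(z)$. We integrate this over $z\in E_Q$ and use H\"older's inequality and \eqref{eq:Ap}:
$$
\tfrac12m(Q)\le t^{1/p'}[W]\,m(Q).
$$
Thus $2\varepsilon\le t\le1$, where $\varepsilon:=\frac12(2[W])^{-p'}$. Now split $Q$ into $E_Q$ and the children, and apply H\"older's inequality for sums with the weights $\frac12$ and $1+\varepsilon$:
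\begin{align*}
\int_Qu_\xi g
&\le t^{1/p'}\|g\|_{L^p(E_Q)}+\sum_{P\in\ch(Q)}\|\xi\|_P\,b_P\\
&\le\Big(\frac t2+(1+\varepsilon)(1-t)\Big)^{1/p'}
\Big(2^{p-1}\int_{E_Q}g^p+(1+\varepsilon)^{1-p}\sum_{P\in\ch(Q)}b_P^p\Big)^{1/p}.
\end{align*}
The first bracket is at most $1-t/2+\varepsilon\le1$, and the second does not depend on $\xi$. Hence $b_Q^p$ is bounded by the second bracket. Summing over $Q\in\calS$ gives
$$
\sum_{Q\in\calS}b_Q^p\le2^{p-1}\|g\|_{L^p}^p+(1+\varepsilon)^{1-p}\sum_{Q\in\calS}b_Q^p.
$$
The sum is finite, and $1-(1+\varepsilon)^{1-p}\ge(1-2^{1-p})\varepsilon$ by concavity on $[0,1]$. Therefore
$$
\sum_{Q\in\calS}b_Q^p\le C(p)[W]^{p'}\|g\|_{L^p}^p.
$$
Since $p+p'=pp'$, substituting this in \eqref{eq:sparse} proves the theorem.
\end{proof}

\end{document}
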